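\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}

\title{On the number of universal cycles for subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1989, Chung, Diaconis and Graham conjectured that, for fixed $k$ and large
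$n$ satisfying a divisibility condition, some cyclic sequence contains each
$k$-subset of an $n$-set exactly once as $k$ consecutive terms. Such sequences
are called universal cycles. Glock, Joos, K\"uhn and Osthus proved that they
exist, but their asymptotic number was known only for $k=2$. We give an
asymptotic formula, with relative error $o(1)$, for every fixed $k\ge3$. The
proof uses a random partition of the $k$-subsets into closed trails and needs
no existence theorem for designs.
\end{abstract}

\section{Introduction}

Let $n>k\ge2$ and write $[n]=\{1,\ldots,n\}$. A \textit{universal cycle} for the
$k$-subsets of $[n]$ is a cyclic sequence of $\binom nk$ elements of $[n]$ in
which every $k$-subset occurs exactly once, in some order, as $k$ consecutive
terms. Equivalently, it is a tight Euler tour of the complete $k$-uniform
hypergraph. Let $U(n,k)$ be the number of universal cycles, where we identify
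rotations but not reversals. Each term belongs to $k$ windows of length $k$,
so $U(n,k)=0$ unless
\begin{equation}\label{div}
   k\ \text{ divides }\ \binom{n-1}{k-1}.
\end{equation}

Chung, Diaconis and Graham~\cite{CDG} introduced universal cycles as analogues
of de~Bruijn cycles, for which the first two questions are whether they exist
and how many there are. They conjectured that \eqref{div} suffices for
existence when $n$ is large in terms of $k$. After partial results of
Jackson~\cite{Jackson} and Hurlbert~\cite{Hurlbert}, this was proved by Glock,
Joos, K\"uhn and Osthus~\cite{GJKO} using the existence of $F$-designs. Our
subject is the second question.

\begin{problem}\label{Prob}
For fixed $k$, find the asymptotic behaviour of $U(n,k)$ as $n\to\infty$
subject to~\eqref{div}.
\end{problem}

The case $k=2$ asks for the number of Eulerian circuits of a complete graph.
It was solved by McKay and Robinson~\cite{MR}, who showed that, for odd $n$,
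\begin{equation}\label{MR}
  U(n,2)\sim 2^{(n+1)/2}\pi^{1/2}e^{-n^2/2+11/12}\,n^{(n-2)(n+1)/2}.
\end{equation}
For $k\ge3$ there is an exact counting algorithm, whose running time is
exponential in $\binom nk$~\cite{LNR}, but we know of no earlier asymptotic
formula.

As in~\cite{MR}, one can first order each $k$-subset and then count the
Eulerian circuits of the resulting digraph. The difficulty for $k\ge3$ is that
the orderings must satisfy about $n^{k-1}$ balance equations, each involving
only about $n$ subsets. This is outside the range of the local limit theorem of
Kuperberg, Lovett and Peled~\cite{KLP}. Moreover, the associated Fourier
integral oscillates even near its maxima, unlike the integral for Eulerian
orientations of a graph~\cite{IMZ}.

We solve Problem~\ref{Prob} for every $k\ge3$. In particular, we obtain a new
proof of the conjecture of Chung, Diaconis and Graham.

\section{Main results}

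From now on $k\ge3$ is fixed and $n\to\infty$ subject to \eqref{div}. Implicit
constants may depend on~$k$, and $c$ denotes a small positive constant that may
change between occurrences.

\begin{thm}\label{T:main}
For each $k\ge3$ there is a real polynomial $Q_k$ of degree $k-1$, with leading
coefficient $-\log(1+2/k)/(2(k-1)!)$, such that
\[
  U(n,k)=(1+o(1))\,n^{-k/2}\Bigl(\frac{n-k+1}{e}\Bigr)^{\binom nk}e^{Q_k(n)}.
\]
\end{thm}

The proof specifies all the coefficients of $Q_k$ by a finite calculation; see
\eqref{recursion} and Lemma~\ref{L:Z}. We evaluate only the leading one.
Theorem~\ref{T:main} is deduced from two later lemmas in
Section~\ref{S:proof}, and the following consequences are proved in
Section~\ref{S:cors}.

\begin{cor}\label{C:explicit}
We have
\[
  U(n,k)=\Bigl(\frac{n-k+1}{e}\Bigr)^{\binom nk}
  \Bigl(\frac{k}{k+2}\Bigr)^{\frac12\binom n{k-1}}e^{O(n^{k-2})}.
\]
For example, $U(n,3)=((n-2)/e)^{\binom n3}(3/5)^{n^2/4}e^{O(n)}$.
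\end{cor}

\begin{cor}\label{C:typical}
In a uniformly random universal cycle, with probability $1-n^{-\omega(1)}$,
every ordered $(k-1)$-tuple of distinct elements occurs $(1+O(n^{-c}))\,n/k!$
times as consecutive terms.
\end{cor}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

We call the elements of $[n]$ \textit{points} and its $k$-subsets
\textit{blocks}. A \textit{vertex} is an ordered $(k-1)$-tuple of distinct
points, and $V$ is the set of vertices. An \textit{arc} of a block is an
ordering $a=(x_1,\ldots,x_k)$ of it, regarded as directed from
$a^-=(x_1,\ldots,x_{k-1})$ to $a^+=(x_2,\ldots,x_k)$. Put
\[
  m=\binom nk,\qquad N=|V|,\qquad D=n-k+1,\qquad d=\frac mN=\frac D{k!}.
\]
With $e_v$ denoting the standard basis vectors of $\R^V$, let
\[
  \delta_a=e_{a^+}-e_{a^-},\qquad \sigma_a=\tfrac12(e_{a^+}+e_{a^-}).
\]
An \textit{orientation} $o$ consists of one arc of each block. We write
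$\delta(o)$ and $\sigma(o)$ for the sums of $\delta_a$ and $\sigma_a$ over
$a\in o$. The orientation is \textit{balanced} if $\delta(o)=0$, and then
$d_v=\sigma(o)_v$ is both the in-degree and the out-degree of~$v$.

An \textit{Eulerian partition} is a balanced orientation together with a
pairing of the incoming arcs with the outgoing arcs at each vertex. The
pairings divide the arcs into closed trails, and universal cycles are exactly
the Eulerian partitions with one trail. The number of Eulerian partitions is
\[
   Z=\sum_{o\text{ balanced}}\ \prod_{v\in V}d_v!\,.
\]
Lemma~\ref{L:Z} shows that
\begin{equation}\label{Zshape}
  \log Z=m\log(D/e)+\tfrac12\log m+Q(n)+o(1),
\end{equation}
where $Q$ is a real polynomial with the leading term stated in
Theorem~\ref{T:main}. Lemma~\ref{L:one} shows that a uniformly random Eulerian
partition has one trail with probability
\begin{equation}\label{onetrail}
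  \frac{U(n,k)}{Z}=\frac{1+o(1)}{m}\exp\Bigl(1+\frac12+\cdots+\frac1k\Bigr).
\end{equation}
Since $m\sim n^k/k!$, Theorem~\ref{T:main} follows.

The main step towards \eqref{Zshape} is Lemma~\ref{L:smooth}, which uses
switchings to show that the distribution of $\delta(o)$ is smooth at the
origin. It replaces the estimation of an oscillatory integral.

\subsection{Proofs of the corollaries}\label{S:cors}

\begin{proof}[Proof of Corollary \ref{C:explicit}]
Theorem~\ref{T:main} gives
$Q_k(n)=-\frac12\binom n{k-1}\log(1+2/k)+O(n^{k-2})$, and the error term absorbs
the factor $n^{-k/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:typical}]
The tuple $v$ occurs $d_v$ times. By \eqref{degrees} below, the conclusion
fails for a fraction at most $2e^{-\sqrt n}$ of all Eulerian partitions. By
\eqref{onetrail}, restricting to partitions with one trail multiplies this
fraction by at most $O(m)$.
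\end{proof}

\section{The lattice and the covariance matrices}

\subsection{Moves and gadgets}

A \textit{move} of a block is a vector $\delta_{a'}-\delta_a$, where $a,a'$ are
arcs of that block. Let $\Lambda\subseteq\Z^V$ be the group generated by all
moves. For $b\in\Lambda$, let $|b|$ be the least number of moves with sum~$b$.
A \textit{peak} is a vector $\theta\in(\R/2\pi\Z)^V$ such that
$b\cdot\theta=0$ for all $b\in\Lambda$.

\begin{lemma}\label{L:lattice}
Let $n\ge3k$. The following hold, where only \textup{(c)} requires \eqref{div}.
\begin{itemize}
\item[\textup{(a)}] The peaks form exactly $k^{n-1}$ cosets of the group of
constant vectors.
\item[\textup{(b)}] For all $v,w\in V$, we have $k(e_v-e_w)\in\Lambda$ and
$|k(e_v-e_w)|=O(1)$.
\item[\textup{(c)}] For every orientation $o$, we have $\delta(o)\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
A vector $\theta$ is a peak if and only if $\delta_a\cdot\theta$ is a function
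$\varphi(S)$ of the block $S$ of~$a$. The digraph of all arcs is connected, so
$\varphi$ determines $\theta$ up to a constant.

Let $\alpha,\beta$ be disjoint vertices avoiding two points $x,y$. The words
$\alpha xy\beta$ and $\alpha yx\beta$ describe walks with the same ends, whose
blocks agree except at the first and last steps. Hence
\[
 \varphi(\alpha\cup x)-\varphi(\alpha\cup y)
 =\varphi(\beta\cup x)-\varphi(\beta\cup y).
\]
Any two choices of $\alpha$ have a common choice of $\beta$, so this difference
depends only on $x,y$. It follows that $\varphi(S)=\sum_{x\in S}f(x)$ for some
$f:[n]\to\R/2\pi\Z$. Summing around a cyclic ordering of a set $\Omega$ of $k$
or $k+1$ points gives $k\sum_{x\in\Omega}f(x)=0$, and therefore $kf=0$.

Conversely, every $f$ with $kf=0$ arises from the peak
$\theta_v=-\sum_{j=1}^{k-1}jf(v_j)$. Two such functions give the same $\varphi$
exactly when they differ by a constant. This proves~(a).

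By duality, an integer vector lies in $\Lambda$ if it is annihilated by all
peaks. Since $k\theta$ is constant for each peak, $k(e_v-e_w)\in\Lambda$.
Applying this inside a set of $3k$ points containing $v$ and $w$ gives~(b).
Finally, $\delta(o)\cdot\theta=\binom{n-1}{k-1}\sum_xf(x)=0$ by \eqref{div},
which gives~(c).
\end{proof}

A \textit{gadget} for a move $g$ is a set of blocks, with two specified arcs
$a_S,a'_S$ of each block~$S$, such that
$\sum_S(\delta_{a'_S}-\delta_{a_S})=g$. Local exchanges of this general kind
are also used in absorption arguments for tight cycles; see~\cite{LPS}.

\begin{lemma}\label{L:gadget}
Let $g$ be a move of a block $S_0$, and let $\Omega$ be a set of $k^3$ points
outside~$S_0$. Then $g$ has a gadget with at most $k^3$ blocks, each of which
lies in $S_0\cup\Omega$ and meets $\Omega$.
\end{lemma}

\begin{proof}
Let $g=\delta_{a'}-\delta_a$, and first suppose that $a'$ is obtained from $a$
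by exchanging adjacent entries $x,y$. Using $k$ points of $\Omega$, extend $a$
to a word $\alpha xy\beta$ with $\alpha,\beta\in V$. Write $\alpha^*,\beta^*$
for the reversed tuples, and compare the two pairs of words
\[
  \{\alpha xy\beta,\ \alpha^*yx\beta^*\}\qquad\text{and}\qquad
  \{\alpha yx\beta,\ \alpha^*xy\beta^*\}.
\]
The windows of each pair are orderings of the same $2k+2$ blocks. These blocks
are distinct. Indeed, a window containing both $x$ and $y$ takes $i$ points
from $\alpha$ and $k-2-i$ from $\beta$. At least one of these numbers lies in
$[1,k-2]$, so the reversal changes its block. The two pairs have the same sum
of $\delta$-vectors, because the corresponding walks have the same ends. Thus
the $2k+1$ blocks other than $S_0$ form a gadget for~$g$.

A general move is a sum of at most $\binom k2$ moves of this type. Use disjoint
subsets of $\Omega$ for them.
\end{proof}

\subsection{Invariant matrices}

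Let $\bar\sigma_S$ be the average of $\sigma_a$ over the arcs of $S$, and
define
\[
 P=\frac1D\sum_a e_{a^-}e_{a^+}\T,\quad L=I-\frac{P+P\T}2,\quad
 J=\frac{P-P\T}2,\quad K=\frac1d\sum_S\bar\sigma_S\bar\sigma_S\T .
\]
The matrices $P$ and $K$ are doubly stochastic. The average of $\delta_a$ over
the arcs of a block is zero. It follows that, for a uniformly random
orientation, $\E\sigma(o)=d\mathbf 1$ and
\begin{equation}\label{cov}
\begin{gathered}
 \Cov(\delta(o),\delta(o))=2dL,\qquad \Cov(\sigma(o),\delta(o))=dJ,\\
 \Cov(\sigma(o),\sigma(o))=d(I-\tfrac12L-K).
\end{gathered}
\end{equation}

We will interpolate in a parameter $t\ge0$, and all estimates are uniform
in~$t$. Put $u=t/(1+t)$ and $\bar d=(1+t)d$. Let $\Pi$ be the orthogonal
projection onto the constant vectors, and write $L^{-1}$ for
$(L+\Pi)^{-1}-\Pi$. Define
\begin{align*}
 M&=\begin{pmatrix}(1-u)(\frac12L+K)+uI&-i(1-u)J\\-i(1-u)J\T&2L\end{pmatrix},
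 \qquad \Pi'=\begin{pmatrix}0&0\\0&\Pi\end{pmatrix},\\
 A&=(1-u)(\tfrac12L+K)+uI+\tfrac12(1-u)^2J\T L^{-1}J,\\
 G&=(M+\Pi')^{-1}-\Pi'.
\end{align*}
Let $A_0$ be $A$ at $u=0$, and put $\Delta=\det A_0\,\det(2L+\Pi)$.

Call a function of $n$ and $u\in[0,1]$ \textit{regular} if, for large $n$, it
equals $n^rF(1/n,u)$, where $r\in\Z$ and $F$ is analytic in a neighbourhood of
$\{0\}\times[0,1]$. Regular functions are closed under sums, products and
integration over~$u$. For a bounded regular function we may take $r=0$. A
regular function of $n$ alone is a polynomial plus $O(1/n)$.

The \textit{pattern} of $(v,w)\in V^2$ is $\{(i,j):v_i=w_j\}$. A matrix indexed
by $V$ is \textit{invariant} if its entries depend only on the pattern, that
is, if it commutes with all permutations of the points. It is \textit{regular}
if, in addition, these entries are regular. We use the same words for
$2\times2$ arrays of such matrices. We write $\|B\|_2$ for the operator norm,
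$\|B\|_\infty$ for the maximum absolute row sum and $\|B\|_F$ for the Frobenius
norm.

\begin{lemma}\label{L:invariant}
If $B$ is invariant, then $\|B\|_\infty=O(\|B\|_2)$. If $B$ is regular and both
$\|B\|_2$ and $\|B^{-1}\|_2$ are $O(1)$, then $B^{-1}$ is regular.
\end{lemma}

\begin{proof}
Write $B=\sum_\pi c_\pi E_\pi$, where $E_\pi$ is the indicator matrix of the
pattern $\pi$, scaled to be doubly stochastic. Given $\pi$, fix distinct points
$x_{ij}$ for $(i,j)\in\pi$. Let $f$ be the indicator vector of the vertices
with $v_i=x_{ij}$ for all $(i,j)\in\pi$, and let $f'$ be that of the vertices
with $v_j=x_{ij}$ for all $(i,j)\in\pi$. Then
\[
  f\T Bf'=\|f\|_2\|f'\|_2\sum_{\pi'\supseteq\pi}c_{\pi'}.
\]
M\"obius inversion gives $c_\pi=O(\|B\|_2)$, proving the first claim.

The structure constants of the basis $(E_\pi)$ are bounded rational functions
of~$n$. Thus multiplication by $B$ is represented by a matrix of fixed size
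with bounded regular entries. Its inverse is bounded, by the first part applied
to $B^{-1}$, so its determinant is bounded away from zero. Cramer's rule gives
the second claim. The same arguments apply to $2\times2$ arrays.
\end{proof}

\begin{lemma}\label{L:matrices}
The matrices $L^{-1},A,A^{-1},G$ are regular and have bounded absolute row
sums. The eigenvalues of $A$ and of $\operatorname{Re}M+\Pi'$ are at least $c$.
The function $\log\Delta$ is regular, and
\[
   \log\Delta=\binom n{k-1}\log(1+2/k)+o(N).
\]
\end{lemma}

\begin{proof}
We have $(P^{k-1})_{vw}=D^{1-k}$ whenever $v,w$ are disjoint, so
$\|P^{k-1}-\Pi\|_2=O(1/n)$. For real $f\perp\mathbf 1$, it follows that
\[
 (1-o(1))\|f\|_2\le\|f-P^{k-1}f\|_2\le(k-1)\|f-Pf\|_2\le(k-1)(2f\T Lf)^{1/2}.
\]
Hence the eigenvalues of $L+\Pi$ are at least $c$. Since $K$ is positive
semidefinite and $K\mathbf 1=\mathbf 1$, the same holds for $\frac12L+K$, for
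$A$, and for $\operatorname{Re}M+\Pi'$. The last of these is the Hermitian part
of $M+\Pi'$. Lemma~\ref{L:invariant} now gives the first assertion. It also
gives the regularity of $\log\Delta$, through the identity
\[
 \log\det B=\int_0^1\tr\bigl((B-I)(I+u(B-I))^{-1}\bigr)\,du
\]
for $B=A_0$ and $B=2L+\Pi$.

Let $\Sigma$ be the projection that averages over the reorderings of a vertex.
Its rank is $\binom n{k-1}$. The entry $K_{vw}$ is $1/k!$ if $v,w$ have the
same points, is $1/(k!D)$ if they share exactly $k-2$ points, and is zero
otherwise. Thus $\|K-\Sigma/k\|_F^2=O(N/n)$, and also $\|P\|_F^2=N/D$.
Consequently $A_0$ and $2L+\Pi$ differ from $\frac12I+\Sigma/k$ and $2I$,
respectively, by matrices of Frobenius norm $o(\sqrt N)$. All four matrices
have eigenvalues at least~$c$, so $\log\Delta=\log\det(I+2\Sigma/k)+o(N)$.
\end{proof}

\section{Smoothness of local probabilities}

Define
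\[
  \lambda=n^{-1/(4k^3)},\qquad \eps=\lambda^{4/3},\qquad \eta=\lambda^{5/3},
\]
so that $\lambda^2\ll\eta\ll\eps\ll\lambda$ and $\eta^{k^3}=n^{-5/12}$.

Choose an orientation $o$ by selecting the arcs of different blocks
independently, with probabilities $p(a)=(1+O(\lambda))/k!$. For every ordered
pair $(a,a')$ of arcs of a common block, take an independent Poisson variable
$Y_{aa'}$ with mean $(1+O(\lambda))\,t/(2k!^2)$. Put
\begin{equation}\label{X}
  Y=\sum_{(a,a')}Y_{aa'}(\delta_{a'}-\delta_a),\qquad X=\delta(o)+Y.
\end{equation}
Then $X\in\Lambda$, by Lemma~\ref{L:lattice}(c). We write
$\nabla_gf(b)=f(b+g)-f(b)$.

\begin{lemma}\label{L:smooth}
Suppose that $\|\E X\|_\infty=O(\bar d\lambda^2)$. Then $\Pr(X=0)>0$, and the
following hold.
\begin{itemize}
\item[\textup{(a)}] For every set $\xi$ of arcs of distinct blocks,
$\Pr(\xi\subseteq o\mid X=0)\le e^{2\eps|\xi|}\prod_{a\in\xi}p(a)$.
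\item[\textup{(b)}] Let $f(b)=\Pr(X=b)$, or let $f(b)=\Pr(X=b,\ a\in o)$ for
some arc $a$. For fixed $j\ge0$, any moves $g_1,\ldots,g_j$ and $|h|=O(1)$,
\[
  \nabla_{g_1}\cdots\nabla_{g_j}f(h)=O(\eta^j)\Pr(X=0).
\]
\end{itemize}
\end{lemma}

The proof maximises a penalised weight, in the manner of Ekeland's variational
principle~\cite{Ekeland}. The use of an extremal set of coordinates to obtain a
bound like~(a) is familiar from communication complexity~\cite{GLMWZ}. The last
step compares the probabilities of neighbouring values, as in the work of
Liebenau and Wormald~\cite{LW}.

\begin{proof}
Fix a reference arc $a^0_S$ of each block $S$. For a set $T$ of blocks, we
modify the model as follows. A block outside $T$ is \textit{hard}. Its state is
one of its arcs $a$, with weight $p(a)$ and contribution $\delta_a$. A block
$S\in T$ is \textit{soft}. Its state is an integer vector $z$, indexed by its
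arcs, with $\sum_az_a=1$. This state has contribution $\sum_az_a\delta_a$ and
weight $\eta^{\|z-z^0\|_1/2}$, where the \textit{ground state} $z^0$ is the
indicator of $a_S^0$.

A \textit{configuration} specifies all the states and all the Poisson
variables. Its weight is the product of the state weights and the Poisson
probabilities. Its \textit{total} is $Y$ plus the sum of the contributions. Let
$f_T(b)$ be the weight of the configurations with total $b\in\Lambda$, and let
$f_T(b;\calE)$ be the weight of those that also satisfy a condition $\calE$.

Each $f_T$ is summable, so we may choose $(T,b)$ to maximise
$f_T(b)e^{-\eps|T|-\eta|b|}$. Put $\mu=f_T(b)>0$. Then
\begin{equation}\label{cone}
   f_T(b+h)\le e^{\eta|h|}\mu\qquad(h\in\Lambda).
\end{equation}
Let $\xi$ be a set of arcs of distinct hard blocks. Making these blocks soft,
and replacing $\xi$ by ground states, changes the total by at most $|\xi|$
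moves. Maximality therefore gives
\begin{equation}\label{spread}
  f_T(b+h;\,\xi\text{ is used})\le e^{2\eps|\xi|+\eta|h|}\mu\prod_{a\in\xi}p(a).
\end{equation}

\smallskip\noindent\textit{Step 1: finite differences.}
Let $\calE$ be either the empty condition or the condition that one specified
block has a specified state. We claim that, for fixed $j$ and $|h|=O(1)$,
\begin{equation}\label{flat}
  \nabla_{g_1}\cdots\nabla_{g_j}f_T(b+h;\calE)=O(\eta^j)\mu .
\end{equation}
For $j=0$ this follows from \eqref{cone}, so let $j\ge1$. Apply
Lemma~\ref{L:gadget} with disjoint sets $\Omega$ that avoid the specified block
and the blocks of $g_1,\ldots,g_j$. For each $i$, this gives a family of
$\lfloor cn\rfloor$ gadgets for $g_i$. No block belongs to two gadgets, and the
specified block belongs to none.

A joint state $\tau$ of the blocks of a gadget is \textit{ready} if each hard
block $S$ of the gadget has state $a_S$. In that case, \textit{switching} every
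block from $a_S$ to $a'_S$ gives a state $\tau^+$. For a soft block, switching
means subtracting $1$ from $z_{a_S}$ and adding $1$ to $z_{a'_S}$. The map
$\tau\mapsto\tau^+$ is injective, adds $g_i$ to the total, and multiplies the
weight by at least $c\eta^{k^3}$.

For each ready $\tau$, take half of the smaller of the weights of $\tau$ and
$\tau^+$, and split off that amount from both states. Call these two portions
the lower and upper sides of a \textit{coin}. Each state is used at most twice,
so its remaining weight is non-negative. A \textit{refined configuration} also
records which portion each gadget uses. Let $r_i$ be the number of gadgets in
family $i$ that use a coin, and let $y_i$ be the number that use an upper side.
Call the refined configuration \textit{atypical} if, for some~$i$, either
$r_i<\sqrt n$ or $|y_i-r_i/2|>2\eta r_i$.

We show that, for $|h|=O(1)$, the atypical configurations with total $b+h$ have
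weight $n^{-\omega(1)}\mu$. Under the product measure $p$ on the hard blocks,
the gadgets are ready independently, each with probability at least $c$. By
Chernoff's inequality and \eqref{spread}, the configurations in which family
$i$ has fewer than $cn$ ready gadgets have weight at most
$e^{-cn+O(\eps n)}\mu$. Given a configuration, its ready gadgets use coins
independently, each with probability at least $cn^{-5/12}$. A second
application of Chernoff's inequality deals with the case $r_i<\sqrt n$.

Now suppose that $r_i\ge\sqrt n$ and $y_i>r_i/2+2\eta r_i$. Put
$\ell=\lceil\eta^{-1}\log^2n\rceil$, which is $o(\eta r_i)$. Then
$\binom{r_i}{y_i}\le e^{-4\eta\ell}\binom{r_i}{y_i-\ell}$. The two sides of a
coin have equal weight, so these configurations have weight at most
\[
  e^{-4\eta\ell}f_T(b+h-\ell g_i)=O(e^{-3\eta\ell})\mu,
\]
by \eqref{cone}. The lower tail is symmetric.

To prove \eqref{flat}, fix all the data of a refined configuration except the
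sides of the coins. If these data satisfy $\calE$, their contribution to the
left side of \eqref{flat} is a non-negative weight times
\[
  \sum_y\ \prod_{i=1}^j\biggl(\binom{r_i}{y_i+1}-\binom{r_i}{y_i}\biggr),
\]
where the sum is over the $y\in\Z^j$ that give total $b+h$. If $r_i\ge\sqrt n$
and $|y_i-r_i/2|\le3\eta r_i$ for all $i$, the product is
$O(\eta^j)\prod_i\binom{r_i}{y_i}$. Summed over all data, these terms give
$O(\eta^j)f_T(b+h)$. Expand each remaining product into $2^j$ terms. These
count atypical configurations with totals $b+h+\sum_{i\in B}g_i$, where
$B\subseteq[j]$, so they contribute $n^{-\omega(1)}\mu$. This proves
\eqref{flat}.

\smallskip\noindent\textit{Step 2: $T$ is empty.}
Suppose that $S\in T$, and let $q(b')$ be the weight of the configurations with
total $b'$ in which $S$ has its ground state. There are at most $k!^{2r}$ states
of $S$ with $\|z-z^0\|_1=2r$. By \eqref{cone}, each of them contributes at most
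$\eta^re^{\eta r}\mu$ to $f_T(b)$. Hence $q(b)=(1-O(\eta))\mu$. By
\eqref{flat},
\[
  f_{T\setminus\{S\}}(b)=\sum_ap(a)\,q(b-\delta_a+\delta_{a_S^0})
  =(1+O(\eta))\mu>e^{-\eps}\mu,
\]
where $a$ ranges over the arcs of $S$. This contradicts maximality. Thus
$f_T$ is the distribution of $X$, which we now denote by $f$.

\smallskip\noindent\textit{Step 3: $b=0$.}
By \eqref{flat}, on vectors with $|h|=O(1)$ the function $f(b+h)/\mu-1$ is
$O(\eta)$ and is additive up to $O(\eta^2)$. Fix $v_0\in V$, and let
$k\gamma_v$ be the value of this function at $k(e_v-e_{v_0})$. Since
$kh=\sum_vh_v\,k(e_v-e_{v_0})$, Lemma~\ref{L:lattice}(b) gives
$\|\gamma\|_\infty=O(\eta)$ and
\[
  f(b+h)=\bigl(1+\gamma\cdot h+O(\eta^2)\bigr)\mu\qquad(|h|=O(1)).
\]
In particular, for $g=\delta_{a'}-\delta_a$,
\[
 \E(Y_{aa'}\mid X=b)=\frac{f(b-g)}{\mu}\E Y_{aa'}
 =\bigl(1-\gamma\cdot g+O(\eta^2)\bigr)\E Y_{aa'}.
\]

Next, let $q_S$ be the distribution of $X$ without the contribution of a
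block~$S$. Then $f$ is an average of translates of $q_S$, and by \eqref{flat}
the second differences of these translates near $b$ are $O(\eta^2)\mu$. For
arcs $a,a'$ of $S$, it follows that
\[
  q_S(b-\delta_{a'})-q_S(b-\delta_a)
  =\bigl(\gamma\cdot(\delta_a-\delta_{a'})+O(\eta^2)\bigr)\mu.
\]
Averaging over $a'$ with weights $p(a')$, we obtain
\[
 \Pr(a\in o\mid X=b)=p(a)\Bigl(1-\gamma\cdot
 \Bigl(\delta_a-\sum_{a'}p(a')\delta_{a'}\Bigr)+O(\eta^2)\Bigr).
\]

Each vertex lies in $O(n)$ blocks. Thus, coordinatewise,
\[
  b=\E(X\mid X=b)=\E X-\Cov(X,X)\gamma+O(\bar d\eta^2).
\]
By \eqref{cov}, $\|\Cov(X,X)-2\bar dL\|_\infty=O(\bar d\lambda)$. Hence
$2\bar dL\gamma=-b+O(\bar d\lambda^2)$. The coordinates of $b$ sum to zero and
$\|b\|_1\le4|b|$, so Lemma~\ref{L:matrices} gives
\[
  \gamma\cdot b=-\frac{b\T L^{-1}b}{2\bar d}+O(\lambda^2)\|b\|_1
  \le O(\lambda^2)|b|.
\]
If $b\ne0$, write it as a sum of $|b|$ moves. One of these moves $g$ satisfies
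$\gamma\cdot g\le O(\lambda^2)$. Then $|b-g|=|b|-1$ and
$f(b-g)\ge(1-O(\lambda^2))\mu>e^{-\eta}\mu$, again contradicting maximality.

Therefore $(T,b)=(\emptyset,0)$, and the lemma follows from \eqref{spread} and
\eqref{flat}.
\end{proof}

\section{The number of Eulerian partitions}

We first express the factorials in $Z$ as integrals and show that the new
variables are concentrated. We then interpolate to a large value of~$t$, where
the resulting integral is essentially Gaussian.

\subsection{Concentration of the vertex weights}

Let $Y$ be as in \eqref{X}, with all Poisson means exactly $t/(2k!^2)$. For
$s\in\R^V$ and $b\in\Lambda$, define
\begin{align*}
  W_t(s,b)&=\sum_oe^{\sigma(o)\cdot s}\Pr(\delta(o)+Y=b),\\
  \rho_t(s)&=W_t(s,0)\exp\Bigl(\sum_v
     \bigl(s_v-de^{s_v}-td(e^{s_v}-1-s_v)\bigr)\Bigr).
\end{align*}
Since $\int_\R\exp((j+1)z-de^z)\,dz=j!/d^{j+1}$, we have
\begin{equation}\label{gamma}
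   Z=d^{m+N}\int_{\R^V}\rho_0(s)\,ds .
\end{equation}
Fix a constant $C_0\ge1$ such that $\|A^{-1}\|_\infty\le C_0$ for all $u$ and
all large $n$.

\begin{lemma}\label{L:tilt}
If $\|s\|_\infty\le2C_0\lambda$, then $\rho_t(s)>0$ and the following hold.
\begin{itemize}
\item[\textup{(a)}] For fixed $j$, any moves $g_1,\ldots,g_j$ and $|b|=O(1)$,
the differences with respect to $b$ satisfy
$\nabla_{g_1}\cdots\nabla_{g_j}W_t(s,b)=O(\lambda^j)W_t(s,0)$. This remains
true if the sum defining the left side is restricted to orientations containing
a given arc.
\item[\textup{(b)}] For every $h\in\R^V$, writing $\hat h_v=e^{h_v}-1$, we have
\[
 \log\frac{\rho_t(s+h)}{\rho_t(s)}
 \le\sum_v\bigl(h_v-\bar d(As)_v\hat h_v+O(\eps\bar d)|\hat h_v|\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi=\frac12(1-u)L^{-1}Js$, so that $\|\psi\|_\infty=O(\lambda)$. Within
each block, take $p(a)$ proportional to
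$\exp(\sigma_a\cdot s+\delta_a\cdot\psi)$. Multiply the mean of $Y_{aa'}$ by
$\exp((\delta_{a'}-\delta_a)\cdot\psi)$. Under this tilted measure, $W_t(s,b)$
is proportional, as a function of $b$, to $e^{-b\cdot\psi}\Pr(X=b)$. By
\eqref{cov}, coordinatewise,
\begin{align*}
  \E X&=-dJs+2\bar dL\psi+O(\bar d\lambda^2)=O(\bar d\lambda^2),\\
  \E\sigma(o)&=d\bigl(\mathbf 1+(I-\tfrac12L-K)s+J\psi\bigr)+O(d\lambda^2).
\end{align*}
Thus Lemma~\ref{L:smooth} applies. It gives positivity and, by the product rule
for differences, part~(a).

For (b), note that $W_t(s+h,0)/W_t(s,0)=\E(e^{\sigma(o)\cdot h}\mid X=0)$. By
convexity, $e^{\sigma_a\cdot h}\le w_a$, where $w_a=1+\sigma_a\cdot\hat h$. Let
$w_S>0$ be the minimum of $w_a$ over the arcs of $S$. Write each $w_a$ as
$w_S+(w_a-w_S)$, expand the product over the blocks, and apply
Lemma~\ref{L:smooth}(a) to each term. This gives
\begin{align*}
 \frac{W_t(s+h,0)}{W_t(s,0)}
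 &\le\prod_S\Bigl(w_S+e^{2\eps}\sum_{a\text{ of }S}p(a)(w_a-w_S)\Bigr)\\
 &\le\exp\bigl(\hat h\cdot\E\sigma(o)+O(\eps d)\|\hat h\|_1\bigr).
\end{align*}
As $h_v\le\hat h_v$, the logarithm of the other factor of $\rho_t$ increases by
at most
\[
 \sum_v\bigl(h_v-de^{s_v}\hat h_v-td(e^{s_v}-1)\hat h_v\bigr).
\]
The combined coefficient of $\hat h$ is
\[
 -d\bigl((\tfrac12L+K+tI)s-J\psi\bigr)+O(\bar d\lambda^2)
 =-\bar dAs+O(\bar d\lambda^2).
\]
Since $\lambda^2\le\eps$, this proves~(b).
\end{proof}

\begin{lemma}\label{L:conc}
For large $n$ and all $t\ge0$,
\[
 \int_{\|s\|_\infty>C_0\lambda}\rho_t(s)\,ds
 \le e^{-\sqrt n}\int_{\R^V}\rho_t(s)\,ds .
\]
\end{lemma}

\begin{proof}
Given $s$, let $h$ minimise $\frac12(s-h)\T A(s-h)+\lambda\|h\|_1$, and put
$y=s-h$. Let $\zeta\in\{0,\pm1\}^V$ be the sign vector of $h$, and let $B$ be
its support. The optimality conditions say that $y$ belongs to
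\[
 \mathcal F_\zeta=\{y:\|Ay\|_\infty\le\lambda,\
 (Ay)_v=\lambda\zeta_v\text{ for }v\in B\}.
\]
Every such $y$ has $\|y\|_\infty\le C_0\lambda$. In particular, $\zeta\ne0$
whenever $\|s\|_\infty>C_0\lambda$.

Fix $\zeta\ne0$ and $y\in\mathcal F_\zeta$. For every $h$ with sign vector
$\zeta$, Lemma~\ref{L:tilt}(b) gives
\[
 \rho_t(y+h)\le\rho_t(y)\prod_{v\in B}
 \exp\bigl(h_v-\tfrac12\lambda\bar d\,|\hat h_v|\bigr).
\]
Each factor has integral at most $1$ over its half-line. Hence the integral of
$\rho_t(y+h)$ over this orthant of $\R^B$ is at most $\rho_t(y)$.

On the other hand, let $h\in\R^B$ satisfy $c\lambda\le\zeta_vh_v\le2c\lambda$
for all $v\in B$. If $c$ is small, then $\zeta_v(A(y-h))_v\ge\lambda/2$ on $B$.
Applying Lemma~\ref{L:tilt}(b) at $y-h$ gives
$\rho_t(y-h)\ge\rho_t(y)\exp(c\lambda^2n|B|)$. Since $\lambda^2n\ge n^{0.98}$,
\[
  \int_{\R^B}\rho_t(y+h)\,dh\ge\exp(n^{0.9}|B|)\,\rho_t(y).
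\]

The subspaces $\R^B$ and $\{y:(Ay)_v=0\text{ for }v\in B\}$ are complementary,
because $A$ is positive definite. By Fubini's theorem, the points $s$
associated with $\zeta$ therefore carry a fraction at most $\exp(-n^{0.9}|B|)$
of the whole integral. The sum of these fractions over $\zeta\ne0$ is
$(1+2\exp(-n^{0.9}))^N-1\le e^{-\sqrt n}$.
\end{proof}

\subsection{The asymptotic expansion}

For $\theta\in(\R/2\pi\Z)^V$, define
\begin{align*}
 F_S&=\frac1{k!}\sum_{a\text{ of }S}\exp(\sigma_a\cdot s+i\delta_a\cdot\theta),\\
 \Phi&=d\sum_v(e^{s_v}-1-s_v)+\frac1{2k!^2}\sum_{(a,a')}
     \bigl(1-\cos((\delta_{a'}-\delta_a)\cdot\theta)\bigr),\\
 \calI_t(s,\theta)&=\exp\Bigl(\sum_v\bigl(s_v-d(e^{s_v}-1)\bigr)-t\Phi\Bigr)
     \prod_SF_S.
\end{align*}
For fixed $s$, the Fourier coefficients of $\calI_t$ are proportional to
$W_t(s,b)$, and the constant coefficient is $(e/k!)^m\rho_t(s)$.

Fix a smooth function $\chi_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$
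outside $[-2,2]$. Put $\chi(s)=\prod_v\chi_0(s_v/(C_0\lambda))$ and
\[
  \Xi_t=\iint\chi\,\calI_t\,ds\,d\theta>0,\qquad
  \av f=\frac1{\Xi_t}\iint f\chi\,\calI_t\,ds\,d\theta.
\]
By \eqref{gamma} and Lemma~\ref{L:conc},
\begin{equation}\label{ZXi}
   Z\sim(D/e)^m(d/2\pi)^N\,\Xi_0 .
\end{equation}

The function $\calI_t$ is unchanged when a constant is added to $\theta$. Near
the origin, we use the vector $x=(s,\theta-\Pi\theta)$. By \eqref{cov}, the
Taylor series of $\log\calI_t$ is
\begin{equation}\label{taylor}
  \sum_vs_v-\tfrac12\bar d\,x\T Mx+\bar d\,H(x),
\end{equation}
where $H$ has only terms of degree at least $3$. The coefficients of $H$ are
regular and invariant under permutations of the points. Let $\partial_j$
denote differentiation with respect to the $j$th of the $2N$ coordinates of
$(s,\theta)$. Each vertex lies in $O(d)$ blocks, so in each fixed degree the
coefficients of $\partial_jH$ have absolute sum $O(1)$.

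Let $\calG_t$ be the integral of $\exp(-\frac12\bar d\,x\T Mx)$ over
$\R^V\times\mathbf 1^\perp$. Integrating first over $\theta$ gives
\begin{equation}\label{gauss}
  \calG_t=(2\pi/\bar d)^{N-1/2}\bigl(\det A\,\det(2L+\Pi)\bigr)^{-1/2}.
\end{equation}
The second moments of this complex Gaussian density are the entries of
$G/\bar d$.

The next lemma uses repeated integration by parts together with an a priori
estimate. This is the Schwinger--Dyson method, which is combined with
interpolation in the same way for random matrices; see, for example,~\cite{BG}.

\begin{lemma}\label{L:derivative}
For each fixed $R\ge3$, there are regular functions $\kappa_j(n,u)=O(m)$ such
that
\[
 \frac{\partial}{\partial t}\log\frac{\Xi_t}{\calG_t}
 =\sum_{j=2}^{R-1}\bar d^{\,-j}\kappa_j(n,u)+O(m\lambda^R).
\]
\end{lemma}

\begin{proof}
Call a finite sum $f=\sum_bf_b(s)e^{ib\cdot\theta}$ \textit{local} if there is
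a set $\Omega$ of $O(1)$ points such that each $f_b$ is a smooth function of
the coordinates indexed by vertices inside $\Omega$, and each $b$ lies in the
lattice $\Lambda_\Omega$ generated by the moves of blocks inside~$\Omega$. Up
to relabelling the points, only finitely many local functions occur below. Our
estimates for them are therefore uniform.

We claim that, if $f$ is local and its Taylor series has no terms of degree
less than a fixed $r\ge0$, then
\begin{equation}\label{local}
  \av f=O(\lambda^r)\qquad\text{and}\qquad\av{f/F_S^*}=O(\lambda^r).
\end{equation}
Here $F_S^*=e^{-i\delta_a\cdot\theta}F_S$ for a chosen arc $a$ of $S$. This
function is local, and the division by it is cancelled by the factor $F_S$ of
$\calI_t$.

To prove the claim, take a basis $(b_l)$ of $\Lambda_\Omega$ and put
$z_l=e^{ib_l\cdot\theta}-1$. We can write
$f=e^{ib_0\cdot\theta}\sum_\alpha\tilde f_\alpha(s)z^\alpha$, where the sum is
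finite and $b_0\in\Lambda_\Omega$. The linear parts of the $z_l$ are
independent, so $\tilde f_\alpha(s)=O(\lambda^{\max(r-|\alpha|,0)})$ on the
support of~$\chi$. Multiplication by $z^\alpha$ takes $|\alpha|$ differences of
the Fourier coefficients of $\calI_t$, each along a sum of $O(1)$ moves.
Division by $F_S^*$ restricts to orientations containing $a$, up to a bounded
factor depending only on $s$. Thus \eqref{local} follows from
Lemma~\ref{L:tilt}(a).

We next define $\av q$ for polynomials $q$. Fix $v_0\in V$ and a trigonometric
polynomial $\tau$ with $\tau(z)=z+O(z^{R+1})$. If $q$ is a polynomial in the
variables $s_v$ and $\theta_v-\theta_{v_0}$, let $\tilde q$ be obtained by
substituting $\tau(k(\theta_v-\theta_{v_0}))/k$ for $\theta_v-\theta_{v_0}$,
and set $\av q=\av{\tilde q}$. By Lemma~\ref{L:lattice}(b), monomials become
local functions. By \eqref{local}, replacing a local function by its Taylor
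polynomial of degree $R-1$ changes its average by $O(\lambda^R)$.

For a monomial $q$ of bounded degree, we have
$\iint\partial_j(\chi\tilde q\,\calI_t)=0$. By Lemmas~\ref{L:tilt}(a)
and~\ref{L:conc}, the term containing $\partial_j\chi$ is
$n^{-\omega(1)}\Xi_t$. In each term containing $\partial_jF_S/F_S$, use
\[
  \frac1{F_S^*}=\sum_{l<R}(1-F_S^*)^l+\frac{(1-F_S^*)^R}{F_S^*}
\]
and apply \eqref{local}. Truncate $H$ at degree $R$, and let $\beta_j$ be $1$
for an $s$-coordinate and $0$ for a $\theta$-coordinate. From \eqref{taylor} we
obtain
\[
 \av{\partial_jq+\beta_jq}-\bar d\av{q(Mx)_j}+\bar d\av{q\,\partial_jH}
 =O(\bar d\lambda^R).
\]
Each $x_l$ is a linear combination of the variables $s_v$ and
$\theta_v-\theta_{v_0}$, with absolute coefficient sum at most $2$. Hence the
same identity holds for monomials $q$ in $x$, and these monomials also satisfy
$\av q=O(\lambda^{\deg q})$. Since $GMx=x$ and $\|G\|_\infty=O(1)$, we conclude
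that
\begin{equation}\label{recursion}
 \av{x_lq}=\frac1{\bar d}\sum_jG_{lj}\av{\partial_jq+\beta_jq}
   +\sum_jG_{lj}\av{q\,\partial_jH}+O(\lambda^R).
\end{equation}
In each of the two sums, the coefficients of the monomials have absolute sum
$O(1)$.

Now $\frac{\partial}{\partial t}\log\Xi_t=-\av\Phi$. Replace $\Phi$ by its
Taylor polynomial of degree $R-1$, with error $O(m\lambda^R)$. This polynomial
has no terms of degree less than $2$, and its coefficients have absolute sum
$O(m)$. Write it and $H$ using symmetric coefficient tensors, and repeatedly
apply \eqref{recursion} to the first factor of each monomial.

For a term of degree $r$ that has acquired $j$ factors $1/\bar d$, each
application increases $r+3j$. Stop when $r=0$, $r\ge R$ or $j\ge R$. The
process ends within $4R$ steps, and the terms with $r\ge R$ or $j\ge R$
contribute $O(m\lambda^R)$. Hence
\[
  -\av\Phi=\sum_{j=1}^{R-1}\bar d^{\,-j}\kappa_j+O(m\lambda^R),
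  \qquad \kappa_j=O(m).
\]
Each $\kappa_j$ is a finite combination of sums, over boundedly many vertex
indices, of products of entries of $G$ and $I-\Pi'$ and coefficients of $H$ and
$\Phi$. Such a product is regular and depends only on the coincidences among
the points of the indices. The number of choices with given coincidences is a
polynomial in $n$. Thus $\kappa_j$ is regular.

Finally, a term reaches degree zero with only one factor $1/\bar d$ only if it
starts in degree $2$ and takes a single step. That step replaces
$\av{x_lx_{l'}}$ by $G_{ll'}/\bar d$. The quadratic part of $\Phi$ is the
$t$-derivative of $\frac12\bar d\,x\T Mx$, so
$\kappa_1/\bar d=\frac{\partial}{\partial t}\log\calG_t$.
\end{proof}

\begin{lemma}\label{L:end}
If $t=n^{10k}$, then $\Xi_t\sim2\pi\sqrt N\,k^{n-1}\calG_t$.
\end{lemma}

\begin{proof}
All Fourier frequencies of $\calI_t$ lie in $\Lambda$, so $\calI_t$ is
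invariant under translation by peaks. By Lemma~\ref{L:lattice}(a), the peaks
form $k^{n-1}$ circles, each of length $2\pi\sqrt N$. Put $r=t^{-2/5}=n^{-4k}$,
and consider the translates of the region $\|x\|_\infty\le r$ around these
circles. The translates are disjoint, and $\chi=1$ on them.

In this region, the linear term of \eqref{taylor} is $O(Nr)$, the imaginary
part of the quadratic term is $O(mr^2)$, and the remainder is $O(tmr^3)$. All
three are $o(1)$. By Lemma~\ref{L:matrices}, the part of $\calG_t$ with
$\|x\|_\infty>r$ has absolute value at most $\exp(-ctr^2+O(N))$. This is
negligible, since $tr^2=n^{2k}$ and $\calG_t=\exp(-O(N\log n))$. Thus the
translates contribute the stated amount.

It remains to bound the rest of the integral. We have
\[
 \prod_S|F_S|\le\exp\Bigl(\sum_S(|F_S|-1)\Bigr)
 \le\exp\Bigl(d\sum_v(e^{s_v}-1)\Bigr),
\]
so $|\chi\,\calI_t|\le e^{N-t\Phi}$. Suppose that $\Phi\le r_0^2$, where
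$r_0=o(1)$. Then $\|s\|_\infty=O(r_0)$, and $g\cdot\theta$ is within $O(r_0)$
of $2\pi\Z$ for every move $g$. By Lemma~\ref{L:lattice}(b), $\theta$ is within
$O(r_0)$ of a constant plus a vector $\theta'\in(2\pi/k)\Z^V$. Each
$g\cdot\theta'$ is a multiple of $2\pi/k$ within $O(r_0)$ of $2\pi\Z$, so
$\theta'$ is a peak. It follows that $\Phi\ge cr^2$ outside the translates, and
their complement contributes at most $\exp(-cn^{2k}+O(N))$.
\end{proof}

\begin{lemma}\label{L:Z}
Take $R=48k^4$ in Lemma~\ref{L:derivative}. Then
\[
 Z\sim\Bigl(\frac De\Bigr)^{m}k^{n-1}\sqrt{\frac{2\pi m}{\Delta}}\,
 \exp\biggl(\,\sum_{j=2}^kd^{-j}\int_0^1(1-u)^{j-2}\kappa_j(n,u)\,du\biggr).
\]
In particular, \eqref{Zshape} holds.
\end{lemma}

\begin{proof}
Integrate Lemma~\ref{L:derivative} over $0\le t\le n^{10k}$. Since
$\lambda^R=n^{-12k}$, the error is $o(1)$. Extending the integrals of the main
terms to infinity, and discarding those with $j>k$, also costs $o(1)$.
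Substitute $u=t/(1+t)$, and use \eqref{ZXi}, \eqref{gauss} and
Lemma~\ref{L:end}. This gives the formula.

The sum in the exponent is regular and is $O(m/d^2)=O(n^{k-2})$. The same is
true of $(n-1)\log k$, because $k\ge3$. By Lemma~\ref{L:matrices},
$-\frac12\log\Delta$ is regular and has the required leading term. Taking the
logarithm of the absolute value of each side gives \eqref{Zshape}.
\end{proof}

\section{Partitions with one trail}

It remains to prove \eqref{onetrail}. We use the BEST theorem~\cite{BEST}: a
digraph in which each vertex $v$ has in-degree and out-degree $d_v\ge1$ has
$\mathcal T\prod_v(d_v-1)!$ Eulerian circuits. Here $\mathcal T$ is the number
of spanning trees directed towards a given root, and it does not depend on the
root. We also use McDiarmid's inequality~\cite{McD}: if a function of $m$
independent variables changes by at most $\gamma$ when one variable is changed,
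then it differs from its mean by more than $z$ with probability at most
$2\exp(-2z^2/(m\gamma^2))$.

\begin{lemma}\label{L:one}
A uniformly random Eulerian partition has exactly one trail with probability
$(1+o(1))\,m^{-1}\exp\bigl(\sum_{\ell=1}^k1/\ell\bigr)$.
\end{lemma}

\begin{proof}
The orientation of the random partition has distribution
$\nu(o)=\prod_vd_v!/Z$ on the balanced orientations. Given $o$, choose the
$s_v$ independently so that $de^{s_v}$ has the gamma distribution with shape
$d_v+1$. The marginal density of $s$ is then proportional to $\rho_0$.

Let $C_1$ be a large constant, and call $o$ \textit{good} if
$|d_v-d|\le C_1\lambda d$ for all $v$. If $o$ is not good, Chebyshev's
inequality shows that $\|s\|_\infty>C_0\lambda$ with conditional probability at
least $\frac12$. By Lemma~\ref{L:conc},
\begin{equation}\label{degrees}
   \nu(o\text{ is not good})\le2e^{-\sqrt n}.
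\end{equation}
For good $o$, Stirling's formula and $\sum_vd_v=m$ give
$\prod_vd_v!=(d/e)^me^{O(\lambda^2m)}$. Hence, by \eqref{Zshape},
\begin{equation}\label{density}
   \nu(o)\le k!^{-m}e^{O(\lambda^2m)}.
\end{equation}

Let $B$ be the adjacency matrix of $o$ divided by $d$. Closed walks of length
$\ell$ correspond to $\ell$-periodic sequences of points. There are none for
$\ell<k$, and one with $\ell=k$ would use $k$ arcs of the same block. Thus
$\tr B^\ell=0$ for $1\le\ell\le k$.

Suppose for the moment that $o$ is uniform among all orientations. For fixed
$\ell>k$, all but $O(n^{\ell-1})$ of the $n^\ell$ periodic sequences use $\ell$
distinct points, and these sequences use $\ell$ distinct blocks. Hence
$\E\tr B^\ell=1+O(1/n)$. Similarly, $d^{2k}\|B^k\|_F^2$ counts pairs of walks
$\alpha x\beta$ and $\alpha y\beta$, where $\alpha,\beta\in V$ and $x,y$ are
points. When all $2k$ points are distinct, so are all $2k$ blocks. Hence
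$\E\|B^k\|_F^2=1+O(1/n)$.

By symmetry, each arc belongs to a fraction $O(1/m)$ of the possible walks or
pairs of walks. Changing the arc of one block therefore changes each of these
statistics by $O(1/m)$. By McDiarmid's inequality, a deviation of more than
$\lambda\log n$ has probability at most $2\exp(-c\lambda^2m\log^2n)$.

Now let $\hat P$ be the transition matrix of the simple random walk on $o$. If
$o$ is good, the entries of $\hat P$ agree with those of $B$ up to factors
$1+O(\lambda)$. By \eqref{degrees} and \eqref{density}, with $\nu$-probability
$1-n^{-\omega(1)}$ the orientation is good and
\begin{equation}\label{traces}
 \|\hat P^k\|_F^2=1+o(1),\qquad
 \tr\hat P^\ell=\begin{cases}0,&1\le\ell\le k,\\1+o(1),&k<\ell<2k.\end{cases}
\end{equation}

Consider such an orientation, and let $\mu_1=1,\mu_2,\ldots,\mu_N$ be the
eigenvalues of $\hat P$. Schur's inequality gives
$\sum_{i\ge2}|\mu_i|^{2k}\le\|\hat P^k\|_F^2-1=o(1)$. Therefore
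\[
 \prod_{i\ge2}(1-\mu_i)
 =\exp\biggl(-\sum_{\ell=1}^{2k-1}\frac{\tr\hat P^\ell-1}{\ell}+o(1)\biggr)
 =\exp\biggl(\,\sum_{\ell=1}^k\frac1\ell+o(1)\biggr).
\]
The left side is the sum of the principal minors of order $N-1$ of $I-\hat P$.
By the matrix-tree theorem, this sum is $\mathcal Tm/\prod_vd_v$. By the BEST
theorem, the conditional probability given $o$ of a single trail is
$\mathcal T/\prod_vd_v$, which thus has the claimed value. The remaining
orientations contribute $n^{-\omega(1)}=o(1/m)$.
\end{proof}

\end{document}
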